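# Short-time existence for conformal Ricci flow from the Euclidean heat kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lu–Qing–Zheng existence theorem for conformal Ricci flow, on closed and on asymptotically flat manifolds. The proof is one contraction built from convolution with the Gaussian on $\mathbb R^m$. It uses no existence theory or Schauder theory for parabolic equations on manifolds, and it does not linearize the flow.

## 1. Introduction

Let $M$ be a smooth connected $m$-manifold without boundary, and let $g_0$ be a metric of constant scalar curvature $s_0$. Fix $0<\alpha<1$ and put
$$E(g)=\operatorname{Ric}(g)-\tfrac{s_0}{m}g,\qquad L_g=(m-1)\Delta_g+s_0 .$$
A *conformal Ricci flow* is a family of metrics $g$ and functions $p$ (the pressure) satisfying, on $M\times[0,T]$,
$$\partial_tg=-2E(g)-2pg,\qquad L_gp=-|E(g)|_g^2,\qquad s(g)=s_0,\qquad g(0)=g_0. \tag{1}$$

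The following is the main theorem of Lu, Qing and Zheng [LQZ1, Theorem 1.1]. We prove both its smooth and its $C^{4,\alpha}$ form.

**Theorem 1.** *Let $M$ be closed, let $g_0\in C^{4,\alpha}$, and suppose that $L_{g_0}:C^{2,\alpha}\to C^{0,\alpha}$ is invertible. Then (1) has a solution for some $T>0$, with $g$, $\partial_tg$ and $p$ continuous, and bounded in $C^{2,\alpha}$ uniformly in $t$. If $g_0$ is smooth, the solution is smooth on $M\times[0,T]$.*

The same proof gives the asymptotically flat version. Here $M$ is, outside a compact set, the exterior of a ball in $\mathbb R^m$, and $\bar g$ is a smooth metric that is Euclidean near infinity. The weighted spaces are recalled in Section 4.

**Theorem 2.** *Let $s_0=0$ and $g_0-\bar g\in C^{4,\alpha}_{-\tau}$, where $0<\tau<m-2$. Then (1) has a solution for some $T>0$, with $g-\bar g$, $\partial_tg$ and $p$ continuous, and bounded in $C^{2,\alpha}_{-\tau}$ uniformly in $t$.*

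*Moreover, $\partial_tg$ is bounded in $C^{0,\alpha}_{-\sigma}$, where $\sigma=\min(\tau+2,m-2)$. Unless $g_0$ is Ricci-flat, no solution has $\partial_tg(0)=o(|x|^{2-m})$.*

The function space in [LQZ1, Theorem 1.3] requires $\partial_tg\in C^{0,\alpha}_{-\tau-2}$. Theorem 2 gives this when $\tau\le m-4$. When $\tau>m-4$, it shows that this decay is impossible unless $g_0$ is Ricci-flat, in which case $g\equiv g_0$ is a solution. So we prove that statement whenever it is true, and correct the exponent otherwise.

### Previous proofs

Fischer [F] introduced the flow and observed that the pressure loses no derivatives. For closed manifolds with $s_0=-1$, he sketched an existence proof by a nonlinear Trotter product formula.

The proof in [LQZ1] applies DeTurck's trick and then has three layers:

1. Schauder theory for linear parabolic systems on $M$, invoked as an extension of a scalar Euclidean theorem.
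2. A contraction, using that theory at two levels of regularity, to invert the linearized nonlocal operator.
3. A quantitative implicit function theorem, which needs Lipschitz estimates for the linearization and an approximate solution.

For asymptotically hyperbolic manifolds, the same authors later merged the last two layers into one contraction [LQZ2]. That argument still uses Schauder theory for the Lichnerowicz heat operator at two levels of regularity. It also splits the nonlinearity into constant, Lipschitz and quadratic parts, which are estimated separately.

### What is new

We write the metric as $g_0+\sum_i\chi_iu_i$, where $(\chi_i)$ is a partition of unity and the $u_i$ are independent matrix-valued functions on $\mathbb R^m$. They are not required to agree on overlaps. Each $u_i$ solves an ordinary heat equation, and one Lipschitz source term absorbs the pressure together with all the errors from patching.

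One contraction then replaces all three layers. The only parabolic estimate needed is the classical one for the Gaussian, which we prove in Section 2. The gauge-fixed metric comes out in $C^{4,\alpha}$, which supplies the two derivatives lost in undoing the gauge.

The ingredients have precedents. The gauge is DeTurck's [D], and the ideas in Steps 1 and 4 below are Fischer's. Koch and Lamm [KL] treat Ricci–DeTurck flow on $\mathbb R^m$ as a perturbed heat equation, and Cai and Wang [CW] adapt this to manifolds using tensor heat kernel estimates. The map $(u_i)\mapsto\sum\chi_iu_i$ is the retraction used to construct linear parabolic theory on manifolds [A, SS]. We apply it directly to the nonlinear, nonlocal equation, so that the linear theory is never needed.

We use the standard curvature identities (5) and (9), maximum principles, interior elliptic Schauder estimates, and basic ODE theory. Theorem 2 also uses the invertibility of the scalar Laplacian of $g_0$, stated in Section 4.

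## 2. The Gaussian estimate

Write $|h|_k$ for the $C^{k,\alpha}$ norm on $\mathbb R^m$ or $M$. Let $Y^k$ be the Banach space of continuous $h(x,t)$, $0\le t\le T$, with
$$\|h\|_k=\sup_t|h(t)|_k<\infty .$$
By Arzelà–Ascoli, the spatial derivatives of such an $h$ up to order $k$ are jointly continuous. The symbol $\partial$ denotes spatial derivatives. Constants are independent of $T\le1$.

Let $\Delta_e$ be the Euclidean Laplacian, let $G_\theta(x)=(4\pi\theta)^{-m/2}e^{-|x|^2/4\theta}$, and set
$$Hf(t)=\int_0^tG_\theta*f(t-\theta)\,d\theta .$$
The operator $H$ acts on matrices entry by entry. For a matrix function $b$, write $b\cdot\partial^2=b^{jl}\partial_j\partial_l$.

**Lemma 3.** *If $f\in Y^k$, then $u=Hf\in Y^{k+2}$ solves $\partial_tu=\Delta_eu+f$, $u(0)=0$, and*
$$\|\partial^\ell Hf\|_k\le CT^{1-\ell/2}\|f\|_k\qquad(\ell=0,1,2). \tag{2}$$
*There is $C_*=C_*(m,\alpha)$ such that, for $b,f\in Y^2$,*
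$$\|b\cdot\partial^2Hf\|_2\le C_*\big(\sup|b|+T^{\alpha/2}\|b\|_2\big)\|f\|_2. \tag{3}$$

*Proof.* Since $H$ commutes with $\partial$, it suffices to prove the first assertion for $k=0$. The cases $\ell=0,1$ follow from $\|\partial^\ell G_\theta\|_{L^1}=C\theta^{-\ell/2}$. For $\ell\ge1$ the kernel $\partial^\ell G_\theta$ has integral zero, so
$$\sup|\partial^\ell G_\theta*f|\le \|f\|_0\int|\partial^\ell G_\theta(y)|\,|y|^\alpha dy= C\theta^{(\alpha-\ell)/2}\|f\|_0 .$$
For $\ell=2$ this is integrable at $\theta=0$. This justifies Duhamel's formula $\partial_tu=\Delta_eu+f$ and gives
$$\sup|\partial^2Hf|\le CT^{\alpha/2}\|f\|_0. \tag{4}$$
Using $\ell=2$ and $\ell=3$, with $d=|x-y|$, we get
$$|\partial^2u(x,t)-\partial^2u(y,t)|\le C\|f\|_0\int_0^\infty\min\big(\theta^{(\alpha-2)/2},\,d\,\theta^{(\alpha-3)/2}\big)\,d\theta\le Cd^\alpha\|f\|_0 .$$
This proves (2). For (3), apply the product rule
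$$|bv|_2\le C\big(\sup|b|\,|v|_2+|b|_2\|v\|_{C^2}\big)$$
to $v=\partial^2Hf$. Bound $|v|_2$ by (2), and bound $\|v\|_{C^2}$ by applying (4) to $f$, $\partial f$ and $\partial^2f$. ∎

## 3. Proof of Theorem 1

### Step 1. The pressure and the gauge

The coefficients of $L_g$ and the function $|E(g)|_g^2$ are polynomials in $g$, $g^{-1}$, $\partial g$ and $\partial^2g$. Hölder spaces are Banach algebras, and inversion of bounded operators is a smooth map on the open set of invertible ones. Hence
$$g\mapsto g^{-1}\qquad\text{and}\qquad g\mapsto P(g):=-L_g^{-1}|E(g)|_g^2$$
are smooth maps from an open $C^{2,\alpha}$ ball $\mathcal U$ about $g_0$ into $C^{2,\alpha}$. Shrink $\mathcal U$ so that both are Lipschitz.

Fix a smooth metric $\bar g$ with connection $\bar\nabla$, and let $W^k=g^{jl}(\Gamma^k_{jl}-\bar\Gamma^k_{jl})$. DeTurck's identity (see [S, Lemma 2.1]) is
$$-2\operatorname{Ric}(g)+\mathcal L_Wg=g^{jl}\bar\nabla_j\bar\nabla_lg+Q(g), \tag{5}$$
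where $Q(g)$ is a linear combination of contractions of $g^{-1}\otimes g^{-1}\otimes\bar\nabla g\otimes\bar\nabla g$ and $g^{-1}\otimes g\otimes\operatorname{Rm}(\bar g)$. We first solve
$$\partial_tg=F(g):=-2E(g)-2P(g)g+\mathcal L_Wg,\qquad g(0)=g_0. \tag{6}$$

### Step 2. Transfer to $\mathbb R^m$

Near any point there is a smooth chart in which $g_0$ equals the identity matrix $I$ at that point. So we can cover $M$ by finitely many charts $U_i$ in which
$$|g_0^{-1}-I|\le\frac1{4C_*}.$$
Choose a partition of unity $\chi_i\in C_c^\infty(U_i)$, and cutoffs $\eta_i\in C_c^\infty(U_i)$ with $0\le\eta_i\le1$ and $\eta_i\chi_i=\chi_i$.

Our unknown is a tuple $u=(u_i)$ of symmetric-matrix-valued functions on $\mathbb R^m$. The norm of a tuple is the largest norm of its members, so Lemma 3 holds for tuples with the same constants. Define two symmetric tensors on $M$:
$$g=g[u]=g_0+\sum_i\chi_iu_i,\qquad N(u)=F(g)-\sum_i\chi_i\,g^{jl}\partial_j\partial_lu_i .$$
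In each sum, the $i$th term is the tensor having the indicated components in the $i$th chart. By (5),
$$\begin{aligned}N(u)={}&g^{jl}\bar\nabla_j\bar\nabla_lg_0+Q(g)+2\big(\tfrac{s_0}m-P(g)\big)g\\&+\sum_ig^{jl}\big[\bar\nabla_j\bar\nabla_l(\chi_iu_i)-\chi_i\partial_j\partial_lu_i\big].\end{aligned}$$
The second derivatives of $u_i$ cancel in each bracket. Thus $N(u)$ is a polynomial in $u$, $\partial u$, $g^{-1}$ and $P(g)$. Its coefficients are $C^{2,\alpha}$ because $g_0\in C^{4,\alpha}$.

In the $i$th chart put
$$b_i(u)=\eta_i\,(g^{-1}-I),\qquad n_i(u)=\eta_i\,N(u),$$
and extend by zero to $\mathbb R^m$. By Step 1 there are $\delta,K>0$ such that *$b$ and $n$ are $K$-Lipschitz maps from $\{|u|_3\le\delta\}$ to $C^{2,\alpha}$.*

Consider the equations on $\mathbb R^m$
$$\partial_tu_i-\Delta_eu_i=b_i(u)\cdot\partial^2u_i+n_i(u),\qquad u_i(0)=0. \tag{7}$$
Where $\chi_i\ne0$, the $i$th equation reads $\partial_tu_i=g^{jl}\partial_j\partial_lu_i+N(u)$. Multiplying by $\chi_i$ and summing gives
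$$\partial_tg=\sum_i\chi_i\,g^{jl}\partial_j\partial_lu_i+N(u)=F(g).$$
So a solution of (7) gives a solution of (6).

### Step 3. The contraction

We seek $u=Hf$, where $f$ is a fixed point of
$$\Phi(f)=b(Hf)\cdot\partial^2Hf+n(Hf)$$
in the ball $\|f\|_2\le R:=2|n(0)|_2+1$ of $Y^2$.

Let $f,f'$ lie in this ball, and put $u=Hf$, $u'=Hf'$. By (2), $\|u\|_3\le CR\sqrt T\le\delta$ for small $T$. Since $\partial_tu\in Y^2$, the function $P(g[u])$ is continuous in $t$. Hence $\Phi(f)\in Y^2$. Also
$$\sup|b(u)|\le\frac1{4C_*}+CKR\sqrt T,\qquad\|b(u)\|_2\le|b(0)|_2+K\delta .$$
So for small $T$, (3) gives
$$\|b(u)\cdot\partial^2Hv\|_2\le\tfrac13\|v\|_2\qquad\text{for all }v\in Y^2. \tag{8}$$
Now
$$\Phi(f)-\Phi(f')=b(u)\cdot\partial^2H(f-f')+\big(b(u)-b(u')\big)\cdot\partial^2u'+n(u)-n(u').$$
By (8) and (2), for small $T$,
$$\|\Phi(f)-\Phi(f')\|_2\le\big(\tfrac13+CK(R+1)\sqrt T\big)\|f-f'\|_2\le\tfrac12\|f-f'\|_2 .$$
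Since $\|\Phi(0)\|_2\le R/2$, the map $\Phi$ preserves the ball and has a fixed point $f$. Therefore $\hat g=g[Hf]\in Y^4$ solves (6), with $\partial_t\hat g\in Y^2$ and $\hat p:=P(\hat g)\in Y^2$.

### Step 4. The scalar curvature

The function $z=s(\hat g)-s_0$ is $C^2$ in space and $C^1$ in time. The first variation of scalar curvature is
$$Ds(h)=-\Delta\operatorname{tr}h+\operatorname{div}\operatorname{div}h-\langle\operatorname{Ric},h\rangle. \tag{9}$$
With the contracted Bianchi identity, this gives at $\hat g$
$$\begin{aligned}Ds(-2E)&=\Delta z+2|E|^2+\tfrac{2s_0}mz,\\ Ds(-2\hat p\hat g)&=2L_{\hat g}\hat p+2\hat pz,\\ Ds(\mathcal L_W\hat g)&=W(z).\end{aligned}$$
Adding these and using $L_{\hat g}\hat p=-|E|^2$, we obtain
$$\partial_tz=\Delta_{\hat g}z+W(z)+2\big(\hat p+\tfrac{s_0}m\big)z,\qquad z(0)=0 .$$
The maximum principle gives $z\equiv0$.

### Step 5. Undoing the gauge

Let $\varphi_t$ be the flow of $-W$, with $\varphi_0=\mathrm{id}$. Since $W\in Y^3$, differentiating this ODE in space and applying Gronwall's inequality bounds the diffeomorphisms $\varphi_t$ in $C^{3,\alpha}$. Thus $g=\varphi_t^*\hat g$ and $p=\hat p\circ\varphi_t$ lie in $Y^2$, and so does
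$$\partial_tg=\varphi_t^*(\partial_t\hat g-\mathcal L_W\hat g)=-2\varphi_t^*\big(E(\hat g)+\hat p\hat g\big). \tag{10}$$
Curvature and the Laplacian commute with pullback, so $(g,p)$ satisfies all of (1).

### Step 6. Smooth data

Let $g_0$ be smooth, and suppose that the fixed point $f$ lies in $Y^k$ for some $k\ge2$. Then $u=Hf\in Y^{k+2}$, and $\hat p\in Y^{k+2}$ by elliptic Schauder estimates. Hence $b=b(u)$ and $n=n(u)$ lie in $Y^{k+1}$.

Let $D$ be a spatial difference quotient composed with $k-2$ spatial derivatives. It commutes with $H$, so
$$Df=b\cdot\partial^2H(Df)+[D,b]\cdot\partial^2u+Dn .$$
The commutator puts at most $k-1$ derivatives or differences on $b$, and at most $k-2$ on $\partial^2u$. So the last two terms are bounded in $Y^2$ independently of the step size. By (8), so is $Df$. Therefore $f\in Y^{k+1}$, with the same $T$.

By induction, $\hat g$ and $\partial_t\hat g$ lie in every $Y^k$. By elliptic regularity, $L_g:C^{k+2,\alpha}\to C^{k,\alpha}$ is invertible for $g\in\mathcal U\cap C^{k+2,\alpha}$. As in Step 1, $P$ and $F$ are then smooth maps from this set to $C^{k,\alpha}$. Differentiating (6) repeatedly in $t$ shows that $\hat g$ and $\hat p$ are smooth on $M\times[0,T]$. Hence so are $\varphi$, $g$ and $p$. ∎

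## 4. Proof of Theorem 2

For $x\in\mathbb R^m$ put $r=\frac14(1+|x|^2)^{1/2}$ and $h^x(y)=h(x+ry)$. The usual norm of $C^{k,\alpha}_{-\beta}(\mathbb R^m)$ is equivalent to
$$\sup_x\,r^\beta\|h^x\|_{C^{k,\alpha}(B_1)},$$
and also to the same expression with $B_3$ in place of $B_1$. On $M$ one uses this norm near infinity and the ordinary norm on a compact part. Weights add under multiplication.

We repeat Steps 1–5 with the norms
$$|h|_k=\sum_{\ell\le k-2}\|\bar\nabla^\ell h\|_{C^{2,\alpha}_{-\tau}}\qquad(k=2,3,4)$$
and the corresponding spaces $Y^k$. On $\mathbb R^m$ we read $\partial$ for $\bar\nabla$. A metric $g$ is measured by $g-\bar g$, and by hypothesis $|g_0-\bar g|_4<\infty$.

**Lemma 3 holds in these norms** for $k=2$ and $T\le1/16$, with constants depending also on $\tau$. To see this, put $f^x(y,t)=f(x+ry,r^2t)$ for $t\le T':=T/r^2\le1$. Then
$$(\partial^\ell Hf)^x=r^{2-\ell}\,\partial^\ell H(f^x).$$
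Fix a cutoff $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and split $f^x=\zeta f^x+(1-\zeta)f^x$.

The first part has $C^{2,\alpha}$ norm at most $Cr^{-\tau}\|f\|_2$. Apply the unweighted lemma to it, with coefficient $\zeta b^x$ in (3). This gives the required bounds, since $r^{2-\ell}(T')^{1-\ell/2}=T^{1-\ell/2}$ and $T'\le16T$.

The second part vanishes on $B_2$, and $\int_{|y|\ge1}|\partial^\ell G_\theta|$ vanishes to infinite order as $\theta\to0$. Hence
$$\|H((1-\zeta)f^x)\|_{C^5(B_1)}\le C(T')^{1+\tau/2}\sup|f|\le CT'r^{-\tau}\|f\|_2,$$
so its contribution satisfies the same bounds.

**Step 1.** We use the classical fact [LP, Theorem 9.2] that, for $g_0$ as in Theorem 2 and $0<\tau<m-2$,
$$\Delta_{g_0}:C^{2,\alpha}_{-\tau}\to C^{0,\alpha}_{-\tau-2}\quad\text{is an isomorphism.}$$
The operator $\Delta_g$ between these spaces depends smoothly on $g-\bar g\in C^{2,\alpha}_{-\tau}$. So does $|\operatorname{Ric}(g)|^2\in C^{0,\alpha}_{-2\tau-4}\subset C^{0,\alpha}_{-\tau-2}$. Thus $P$ is Lipschitz in $|\cdot|_2$ near $g_0$.

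**Steps 2 and 3.** Take one chart to be $U_0=\{|x|>R_0\}$ with $R_0$ large, and take $\chi_0=\eta_0=1$ near infinity. The other charts are relatively compact. Near infinity,
$$b_0=g^{-1}-I,\qquad n_0=g^{jl}\partial_j\partial_lg_0+Q(g)-2P(g)g,$$
with $Q$ quadratic in $\partial g$. Each term has a factor in $C^{2,\alpha}_{-\tau}$, so $b$ and $n$ are again Lipschitz from $\{|u|_3\le\delta\}$ into that space. Step 3 is unchanged.

**Step 4.** The maximum principle applies because $z\to0$ at infinity, uniformly in $t$.

**Step 5.** Since $W\in Y^3$, the rescaled fields $y\mapsto r^{-1}W(x+ry,t)$ are bounded in $C^{3,\alpha}(B_3)$, uniformly for large $|x|$. For small $T$, their flows therefore map $B_1$ into $B_3$ with uniform $C^{3,\alpha}$ bounds. So $\varphi_t^*$ is uniformly bounded on $C^{2,\alpha}_{-\tau}$. Thus $p\in Y^2$, and $\partial_tg\in Y^2$ by (10). Integrating in $t$ gives $g-\bar g\in Y^2$. This proves existence.

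**The decay of $\partial_tg$.** Uniformly in $t$,
$$\Delta_g|x|^{-\beta}=\beta(\beta+2-m)|x|^{-\beta-2}+O(|x|^{-\beta-2-\tau}). \tag{11}$$
Since $0<\sigma\le m-2$, the function $w=|x|^{-\sigma}-|x|^{-\sigma-\tau/2}$ satisfies $\Delta_gw\le-c|x|^{-\sigma-2-\tau/2}$ near infinity, for some $c>0$. Since $\sigma\le\tau+2$,
$$|\Delta_gp|\le C|x|^{-2\tau-4}\le C|x|^{-\sigma-2-\tau}.$$
As $p\to0$ at infinity, the maximum principle gives $|p|\le Cw$ outside a large ball. Interior Schauder estimates on the rescaled balls then bound $p$ in $C^{2,\alpha}_{-\sigma}$. Also $\operatorname{Ric}(g)$ is bounded in $C^{0,\alpha}_{-\tau-2}$. By (1), $\partial_tg$ is bounded in $C^{0,\alpha}_{-\sigma}$.

Finally, suppose that $\operatorname{Ric}(g_0)\not\equiv0$ and that some solution has $\partial_tg(0)=o(|x|^{2-m})$. Since $\operatorname{tr}_g\partial_tg=-2mp$, we also have $p(0)=o(|x|^{2-m})$. By (1), $p(0)$ is superharmonic and not identically zero, so it is positive. By (11), $v=|x|^{2-m}+|x|^{2-m-\tau/2}$ is subharmonic near infinity. The maximum principle gives $p(0)\ge cv$ there for some $c>0$, a contradiction. ∎

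**Remark.** Theorem 2 suffices for the mass formula [LQZ1, Theorem 1.4]. Let $\tau>(m-2)/2$ and $h=\partial_tg$. By (1) and the Bianchi identity, $\operatorname{div}h-d\operatorname{tr}h=2(m-1)\,dp$. The flux of this form through $\{|x|=R\}$ is therefore the integral of $-2|\operatorname{Ric}|^2$ over the enclosed region. Since $g-\bar g$ and $h$ are bounded in $C^{2,\alpha}_{-\tau}$, this flux differs from
$$\frac d{dt}\int_{|x|=R}(\partial_ig_{ij}-\partial_jg_{ii})\,\frac{x^j}{R}\,dS$$
by $O(R^{m-2-2\tau})$, uniformly in $t$. Let $R\to\infty$. The limit $\mathfrak m$ of these boundary integrals, which is the ADM mass up to normalization, satisfies
$$\frac{d\mathfrak m}{dt}=-2\int_M|\operatorname{Ric}|^2\,d\mathrm{vol}.$$
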